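\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\epsilon}

\title[Optimal regularity of stable holonomies]{Optimal regularity of stable holonomies inside center-stable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r>1$ and $0<\sigma\le r$ be real numbers. For a partially hyperbolic $C^r$ diffeomorphism, or a sequence of such maps, we show that stable holonomies inside center-stable manifolds are uniformly $C^\sigma$ provided these manifolds are $C^\sigma$ and
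$\|Df|_{E^s}\|^{\min\{1,r-\sigma\}}\,\|Df|_{E^c}\|^{\sigma}<m(Df|_{E^c})$.
Examples show that this threshold is optimal for every $r$ and all rates. In particular, for $C^{1+\beta}$ maps, $\beta$-bunching alone gives $C^{1+\alpha}$ holonomies, with an explicit and optimal range of $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how smooth the stable holonomies inside center-stable manifolds are when the dynamics has only finitely many derivatives. To describe earlier work, write $\nu=\|Df|_{E^s}\|$, and let $\lambda$ and $\Lambda$ be the conorm and the norm of $Df|_{E^c}$. Pugh, Shub and Wilkinson \cite{PSW} proved that these holonomies are $C^1$ if $f$ is $C^2$ and $\nu\Lambda<\lambda$. The higher-order form of their theorem gives $C^\ell$ holonomies for $C^{\ell+1}$ maps, under $\nu\Lambda^\ell<\lambda$ and $\ell$-normal hyperbolicity. In both statements one derivative is lost. Lipschitz bounds for such holonomies are used in the ergodicity theorem of Burns and Wilkinson \cite{BW} and in the entropy theory of Ledrappier and Young \cite{LY}.

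For $C^{1+\beta}$ maps, Brown \cite[Theorem 2.2]{Br} showed that the holonomies are $C^{1+\hat\alpha}$ for some small $\hat\alpha>0$. He assumes $\nu^\theta\Lambda<\lambda$, where $\theta<\beta$ is limited by the H\"older exponent of the invariant bundles and by one further inequality. Saghin \cite{Sa} weakened the hypothesis to \emph{$\beta$-bunching}, $\nu^\beta\Lambda<\lambda$, but his conclusion is only that the holonomies are $C^1$, with continuously varying derivative. Recently Kalinin and Sadovskaya \cite[Lemma 4.3]{KS} obtained $C^{1+\text{H\"older}}$ holonomies between the leaves of an invariant foliation, under bunching assumptions that provide non-stationary linearizations along those leaves. Further $C^{1+\text{H\"older}}$ results are known in codimension one \cite{PR}, and near a fixed point or an equilibrium \cite{ZZJ,LXZZ,Ch}.

We prove that if $f$ is $C^r$, then the holonomies are $C^\sigma$ whenever the center-stable manifolds are $C^\sigma$ and
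\begin{equation}\label{eq:intro}
\nu^{\min\{1,\,r-\sigma\}}\,\Lambda^\sigma<\lambda .
\end{equation}
We also show that this fails in general when the inequality is reversed. For $\sigma\le r-1$, \eqref{eq:intro} is the condition of Pugh, Shub and Wilkinson. For $r=1+\beta$ and $\sigma=1$ it is Saghin's condition. Our contribution is the whole range $r-1<\sigma\le r$, in which less than one derivative is lost, together with optimality. In particular, Brown's conclusion holds under Saghin's hypothesis, with the best possible H\"older exponent. The applications that need only Lipschitz holonomies are already contained in \cite{Br,Sa}, and we make no new claim about them.

As Saghin points out, one cannot simply restrict $f$ to a center-stable manifold, because that manifold is usually less regular than $f$. We work in the ambient space and expand the displacement between two orbits on a common stable leaf in a Taylor series. The regularity of the manifold is used only to parametrize the first orbit. The regularity of $f$ enters through a second difference, which produces the exponent in \eqref{eq:intro}. Solving the difference equation for the displacement in weighted sequence spaces is the Lyapunov--Perron method, used for foliations in \cite{CHT,ZZJ}. The passage from pointwise expansions to H\"older regularity goes back to Campanato \cite{Ca}. Our examples are triangular maps that give rise to Weierstrass series, a device familiar from de la Llave's examples \cite{dlL}.

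The results are stated in Section \ref{sec:statement}, in a setting that contains the one in \cite{Br}, and the regularity is proved in Section \ref{sec:proof}. Section \ref{sec:sharp} contains the examples. Sections \ref{sec:ph} and \ref{sec:pesin} specialize to compact manifolds and to Lyapunov charts.

\section{Statement of main theorem}\label{sec:statement}

\subsection{Setup}
Given $q>0$, write $q=m+\theta$ with $m\ge0$ an integer and $0<\theta\le1$. For a map $G$ on a convex set, $[G]_q$ denotes the $\theta$-H\"older constant of $D^mG$, and $\|G\|_{C^q}=\max\{\|G\|_{C^m},[G]_q\}$. Thus for an integer $q$ our class $C^q$ is $C^{q-1,1}$; see Remark \ref{rem:integer}. For real functions $a,b$ we write $a\prec b$ if $\inf(b-a)>0$.

Fix $r>1$. Let $M$ be either $\R^k$ or a closed Riemannian manifold of dimension $k$. Let $f_n\colon M\to M$, $n\ge0$, be diffeomorphisms such that the maps $f_n^{\pm1}$ have uniformly bounded $C^r$ norms in exponential charts of a fixed radius. We make three assumptions.
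\begin{enumerate}[label=(H\arabic*)]
\item There are splittings $TM=E^s_n\oplus E^c_n\oplus E^u_n$, of dimensions independent of $n$, with $Df_nE^\star_n=E^\star_{n+1}$. They are uniformly continuous and their projections are bounded, both uniformly in $n$.
\item There are bounded functions $\kappa,\gamma,\hat\gamma,\hat\kappa$ of $(n,x)$ with $\kappa\prec0$ and $\kappa\prec\gamma\le\hat\gamma\prec\hat\kappa$ such that, at every point,
\[
\|Df_n|_{E^s_n}\|\le e^{\kappa},\qquad e^{\gamma}\le m(Df_n|_{E^c_n})\le\|Df_n|_{E^c_n}\|\le e^{\hat\gamma},\qquad e^{\hat\kappa}\le m(Df_n|_{E^u_n}).
\]
Here $m(\cdot)$ is the conorm.
\item There are foliations $W^s_n$ and $W^{cs}_n$ with $C^1$ leaves, tangent to $E^s_n$ and $E^{cs}_n=E^s_n\oplus E^c_n$, such that $f_nW^\star_n=W^\star_{n+1}$ and $W^s_n$ subfoliates $W^{cs}_n$.
\end{enumerate}
No sign is prescribed for $\gamma$, $\hat\gamma$ or $\hat\kappa$. We allow $E^u_n=0$, in which case all conditions on $\hat\kappa$ are omitted. The sequences of \cite[Section 2.1]{Br} satisfy these assumptions with $r=1+\beta$ and the same notation for the rates; see \cite[Proposition 2.1]{Br} and the paragraph after it.

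Write $\R^k=\R^s\oplus\R^c\oplus\R^u$, and let $|\cdot|$ be the maximum of the Euclidean norms of the three components. Let $B(\delta)$ be the ball of radius $\delta$ for this norm. An \emph{adapted frame} at $(n,x)$ is a linear map $I\colon\R^k\to T_xM$ taking each $\R^\star$ isometrically onto $E^\star_n(x)$. The corresponding \emph{adapted chart} is $\exp_x\circ I$.

By (H1), for each $0<\eps\le1/4$ there is $\delta_1>0$ with the following property. In every adapted chart, on $B(\delta_1)$, the bundles $E^s_n$ and $E^{cs}_n$ are graphs of linear maps of norm at most $\eps$ over $\R^s$ and $\R^{cs}$. A \emph{plaque} is a connected component of the intersection of a leaf with $B(\delta_1)$. The stable and center-stable plaques that meet $B(\delta_1/2)$ are then graphs of $\eps$-Lipschitz maps over the $\delta_1$-balls of $\R^s$ and $\R^{cs}$. We write the center-stable plaque through $0$ as $\{(t,\psi(t))\}$. The center-stable leaves are \emph{uniformly $C^\sigma$} if the maps $\psi$ have uniformly bounded $C^\sigma$ norms on a ball of fixed radius.

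\subsection{$C^\sigma$ holonomies inside center-stable manifolds}
A \emph{uniform family of $C^\sigma$ transversals} is a family of embeddings of the open unit ball of $\R^c$ into leaves of the $W^{cs}_n$ such that:
\begin{itemize}
\item the embeddings are uniformly bi-Lipschitz as maps into $M$;
\item they are uniformly $C^\sigma$ (when $\sigma\le1$ we require instead that they be $C^1$, with equicontinuous derivatives);
\item the angles between their tangent planes and $E^s_n$ are bounded below.
\end{itemize}
Let $D_1,D_2$ be two of these discs, in the same leaf of $W^{cs}_n$. A \emph{stable holonomy of length at most $R$} is a continuous map $h$ from a ball in $D_1$ to $D_2$ such that, for each $x$, the point $h(x)$ lies in $W^s_n(x)$ at leaf distance at most $R$ from $x$. For $0\le j\le r$ put
\[
\rho(j)=\min\{1,\,r-j\}.
\]

\begin{theorem}\label{thm:main}
Let $0<\sigma\le r$ and assume
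\begin{equation}\label{eq:bunch}
\rho(\sigma)\,\kappa+\sigma\hat\gamma\prec\gamma .
\end{equation}
If $\sigma>1$, assume also that the center-stable leaves are uniformly $C^\sigma$. Then, for every $R>0$ and every uniform family of $C^\sigma$ transversals, the stable holonomies of length at most $R$ are $C^\sigma$, with uniformly bounded $C^\sigma$ norms.
\end{theorem}

The assumption on the leaves follows from the normal hyperbolicity condition of \cite{HPS}. We include a proof, since in our setting it takes only a few lines.

\begin{proposition}\label{prop:leaves}
If $1<\sigma\le r$ and $\sigma\hat\gamma\prec\hat\kappa$, then the center-stable leaves are uniformly $C^\sigma$. In particular, they are always uniformly $C^\sigma$ for some $\sigma>1$.
\end{proposition}

\begin{corollary}\label{cor:beta}
Let $r=1+\beta$ with $0<\beta\le1$, and assume only that $\beta\kappa+\hat\gamma\prec\gamma$. Put
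\[
\alpha_*=\inf\frac{\gamma-\hat\gamma-\beta\kappa}{\hat\gamma-\kappa}>0 .
\]
Let $0<\alpha\le\beta$ satisfy $\alpha<\alpha_*$. Suppose that the center-stable leaves are uniformly $C^{1+\alpha}$, which holds if $(1+\alpha)\hat\gamma\prec\hat\kappa$, and hence for all small $\alpha$. Then stable holonomies of bounded length in a uniform family of $C^{1+\alpha}$ transversals are uniformly $C^{1+\alpha}$.
\end{corollary}

Indeed, for $\sigma=1+\alpha$ condition \eqref{eq:bunch} reads $\beta\kappa+\hat\gamma+\alpha(\hat\gamma-\kappa)\prec\gamma$. The bunching hypothesis of \cite{Br} requires $\sup(\hat\gamma-\gamma)/(-\kappa)<\theta$ for some $\theta<\beta$, so Corollary \ref{cor:beta} contains \cite[Theorem 2.2]{Br}.

The threshold in \eqref{eq:bunch} is optimal.

\begin{theorem}\label{thm:sharp}
Let $r>1$, and let $\kappa<0$ and $\kappa<\gamma\le\hat\gamma$ be constants. There is a $C^r$ diffeomorphism of $\R^3$, arbitrarily $C^1$-close to $\operatorname{diag}(e^\kappa,e^{\hat\gamma},e^\gamma)$, that satisfies \textup{(H1)--(H3)} with $E^u=0$ and with rates arbitrarily close to $\kappa,\gamma,\hat\gamma$, and has the following property. For $0<\sigma\le r$, its stable holonomy between two parallel planes tangent to $E^c$ is $C^\sigma$ if $\rho(\sigma)\kappa+\sigma\hat\gamma<\gamma$, and is not $C^\sigma$ if $\rho(\sigma)\kappa+\sigma\hat\gamma>\gamma$.
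\end{theorem}

Taking the product with a linear expansion gives examples with $E^u\ne0$. Volume-preserving examples on a torus are given in Section \ref{sec:sharp}. We do not treat the case of equality, apart from Remark \ref{rem:hardy}.

\begin{remark}\label{rem:integer}
If \eqref{eq:bunch} and $\sigma\hat\gamma\prec\hat\kappa$ hold for an integer $\sigma<r$, then they hold for slightly larger $\sigma$. Holonomies between sufficiently regular transversals are then $C^\sigma$ in the classical sense.
\end{remark}

We will deduce Theorem \ref{thm:main} from the regularity of a particular parametrization of the stable plaques. In an adapted chart, for small $t\in\R^{cs}$ and $v\in\R^s$, let $\phi(t,v)$ be the point of the stable plaque through $(t,\psi(t))$ whose $\R^s$-coordinate is $t^s+v$.

\begin{theorem}\label{thm:special}
Under the hypotheses of Theorem \ref{thm:main}, there are $\delta,C>0$ such that, in every adapted chart, the $C^\sigma$ norm of $\phi$ on $\{|t|<\delta,\ |v|<\delta\}$ is at most $C$.
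\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:special}]
Applying a bounded number of the maps $f_n$ turns a uniform family of transversals into another one and makes $R$ as small as we wish. It suffices to bound $h$ on a neighborhood of uniform size of each point $p$ of its domain. We may therefore work in an adapted chart at $p$, with small pieces of $D_1$ and $D_2$ contained in the center-stable plaque through $0$.

Suppose $\sigma>1$. Let $\Psi(v,t^c)$ be the $\R^{cs}$-component of $\phi((0,t^c),v)$. We have $\Psi(0,t^c)=(0,t^c)$, and the stable plaque through $0$ is tangent to $\R^s$ at $0$. Hence $D\Psi(0)$ is the identity. By Theorem \ref{thm:special} and the inverse function theorem, $\Psi$ has a uniformly $C^\sigma$ inverse on a ball of uniform size. The $\R^c$-component of this inverse defines a $C^\sigma$ submersion $\Pi$ of the center-stable plaque near $0$, whose fibers are the stable plaques. By transversality, the restrictions $\Pi|_{D_i}$ are uniformly bi-Lipschitz and uniformly $C^\sigma$. The result follows, since $h=(\Pi|_{D_2})^{-1}\circ\Pi|_{D_1}$.

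Suppose $\sigma\le1$. Take points $x=(t,\psi(t))$ and $x'=(t',\psi(t'))$ in the domain of $h$. Write $h(x)=\phi(t,v)$ and $h(x')=\phi(t',v')$, and put $y=\phi(t',v)$. The chord $h(x')-y$ is nearly parallel to $\R^s$, while the chord $h(x')-h(x)$ makes a definite angle with $\R^s$. Hence
\[
|h(x')-h(x)|\le C|y-h(x)|\le C|t-t'|^\sigma. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:special}}\label{sec:proof}

Throughout, $C$ denotes a constant independent of the time $n$, of the parameter $\tau$ introduced below, and of the base point.

\subsection{Taylor expansions and related notation}
Fix constants $0<\eta<\mu$ and numbers $b_n\in[\eta,\mu]$. Put
\[
S_n=e^{b_0+\dots+b_{n-1}},\qquad \Omega_n=\{\tau: S_n|\tau|\le1\},
\]
where $\tau$ ranges over a finite-dimensional normed space. Let $X$ be a vector-valued function on $\Omega_n$ with $X(0)=0$. For $q>0$, let $\|X\|_{q,n}$ be the infimum of those $K$ for which there is a decomposition
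\[
X=\sum_{1\le j<q}X^j+E,\qquad |X^j(\tau)|\le K(S_n|\tau|)^j,\quad |E(\tau)|\le K(S_n|\tau|)^q\quad\text{on }\Omega_n,
\]
with $X^j$ a homogeneous polynomial of degree $j$. This measures regularity at the single point $\tau=0$. Let $J(q)$ consist of $q$ together with the integers $1\le j<q$.

\begin{claim}\label{claim:calc}
For functions vanishing at $0$ the following hold, with $C$ depending only on $q$ and the dimensions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $q'\le q$, then $\|X\|_{q',n}\le C\|X\|_{q,n}$.
\item If $q>1$, $j=\lceil q\rceil-1$, and $Y$ is operator-valued, then $\|YX\|_{q,n}\le C\|Y\|_{q-1,n}\|X\|_{j,n}$.
\item If $G$ is $C^q$ on a ball or product of balls containing $X(\Omega_n)$, and $\|X\|_{\max\{q,1\},n}\le K$, then
\[
\|G\circ X-G(0)\|_{q,n}\le C\sum_{j\in J(q)}[G]_jK^j .
\]
\end{enumerate}
\end{claim}

\begin{proof}
Write $\xi=S_n|\tau|\le1$. A homogeneous term of degree at least the order of the remainder can be absorbed into the remainder. This gives (a).

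For (b), normalize both norms to be $1$. Write $Y=P+O(\xi^{q-1})$ and $X=Q+O(\xi^j)$, where $P$ and $Q$ are the polynomial parts. Both $P$ and $X$ are $O(\xi)$, and $j+1\ge q$. Therefore
\[
YX=PQ+P(X-Q)+(Y-P)X=PQ+O(\xi^q).
\]

For (c), we have $|X|\le CK\xi$, so Taylor's formula gives
\[
G(X)-G(0)=\sum_{1\le j<q}\tfrac1{j!}D^jG(0)(X,\dots,X)+O\big([G]_qK^q\xi^q\big).
\]
Substitute the expansion of $X$, and use $\|D^jG(0)\|\le C[G]_j$.
\end{proof}

\begin{claim}\label{claim:converse}
Let $G$ be defined on a ball of radius $2\delta$ about $0$. Suppose that for each $|a|<\delta$ there is a polynomial $P_a$ of degree less than $\sigma$, with coefficients bounded by $K$, such that $|G(a+t)-P_a(t)|\le K|t|^\sigma$ for $|t|\le\delta$. Then $\|G\|_{C^\sigma}\le CK$ on $\{|a|<\delta\}$.
\end{claim}

\begin{proof}
If $d=|a'-a|\le\delta/2$, the polynomial $t\mapsto P_a(a'-a+t)-P_{a'}(t)$ is $O(Kd^\sigma)$ on $|t|\le d$. By scaling and the equivalence of norms on polynomials of bounded degree,
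\[
|D^jP_a(a'-a)-D^jP_{a'}(0)|\le CKd^{\sigma-j}\qquad(0\le j<\sigma).
\]
When $j<\sigma-1$, this shows that $a\mapsto D^jP_a(0)$ has derivative $D^{j+1}P_a(0)$. For the largest $j$ it is the required H\"older estimate. Finally, $P_a(0)=G(a)$.
\end{proof}

\subsection{Auxiliary lemmas}
The exponent $\rho$ comes from the following estimate.

\begin{lemma}\label{lem:diff}
Let $g$ be $C^r$ on $B(3\delta)$, let $|y|\le2\delta$, and put $\Gamma(z)=g(y+z)-g(z)$ for $z\in B(\delta)$. Then $[\Gamma]_j\le C\|g\|_{C^r}|y|^{\rho(j)}$ for $0<j\le r$.
\end{lemma}

\begin{proof}
Write $j=m+\theta$ with $0<\theta\le1$, and put $G=D^mg$ and $a=\theta+\rho(j)$. Then $a\le2$ and $m+a\le r$, so $[G]_a\le C\|g\|_{C^r}$. We must bound
\[
\Delta=G(z+y+w)-G(z+y)-G(z+w)+G(z)
\]
by $C[G]_a|w|^\theta|y|^{\rho(j)}$. Let $\ell=\min\{|w|,|y|\}$ and $\ell'=\max\{|w|,|y|\}$. If $a\le1$, then $|\Delta|\le2[G]_a\ell^a$, which suffices. If $a>1$, integrating $DG$ along the shorter of the two vectors gives $|\Delta|\le [G]_a\,\ell\,(\ell')^{a-1}$. Since $\theta\le1$ and $\rho(j)\le1$, we have $\ell(\ell')^{a-1}\le|w|^\theta|y|^{\rho(j)}$.
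\end{proof}

Next we consider difference equations. Put
\begin{equation}\label{eq:eps}
\eps=\tfrac14e^{-\mu}(1-e^{-\eta}).
\end{equation}
Then $e^a+\eps\le e^{a+\eta}$ for all $a\ge-\mu$. Let $V=V^-\oplus V^+$ be finite-dimensional, with the maximum norm. Let $L_n=L_n^-\oplus L_n^+$ be linear maps of $V$ with
\[
\|L_n^-\|\le e^{a_n},\qquad \|(L_n^+)^{-1}\|\le e^{-\hat a_n},\qquad a_n,\hat a_n\ge-\mu .
\]
Call a positive sequence $(\omega_n)$ \emph{admissible} if
\[
a_n+\eta\le\log(\omega_{n+1}/\omega_n)\le\hat a_n-\eta\qquad\text{for all }n.
\]
The second inequality is omitted if $V^+=0$.

\begin{lemma}\label{lem:linear}
Let $(\omega_n)$ be admissible, $\|H_n-L_n\|\le\eps$, and $|F_n|\le F\omega_n$. Consider the equation $X_{n+1}=H_nX_n+F_n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every finite solution $X_0,\dots,X_N$ satisfies
\[
\max_n\frac{|X_n|}{\omega_n}\le C\Big(\frac{|X_0^-|}{\omega_0}+\frac{|X_N^+|}{\omega_N}+F\Big).
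\]
\item For each value of $X_0^-$ there is a unique solution $(X_n)_{n\ge0}$ with $X_n=O(\omega_n)$. It depends linearly on $X_0^-$ and $(F_n)$, and $|X_n|\le C(|X_0^-|/\omega_0+F)\,\omega_n$.
\end{enumerate}
Here $C$ depends only on $\eta$ and $\mu$.
\end{lemma}

\begin{proof}
With $T_n=(H_n-L_n)X_n+F_n$, the equation is equivalent to
\[
X^-_{n+1}=L_n^-X_n^-+T_n^-,\qquad X_n^+=(L_n^+)^{-1}(X_{n+1}^+-T_n^+).
\]
Let $K=\sup_n|X_n|/\omega_n$ and $c=e^{-\eta}+e^\mu\eps<1$. The two right-hand sides, divided by $\omega_{n+1}$ and $\omega_n$ respectively, have norm at most $cK+e^\mu F$. This proves (i). For fixed $X_0^-$, the same bound shows that the right-hand sides define an affine contraction of the space of sequences with $K<\infty$. This proves (ii).
\end{proof}

The next lemma upgrades a bound on the size of a solution of a nonlinear equation to a Taylor expansion.

\begin{lemma}\label{lem:boot}
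Let $q>0$, and let $0<A_n\le1$ with $A_0=1$. Suppose that $(A_nS_n^j)_n$ is admissible for every real $j$ with $\min\{q,1\}\le j\le q$. Let $X_n,Y_n,F_n$ be functions on $\Omega_n$, vanishing at $0$, such that
\[
X_{n+1}=H_n(X_n,Y_n)\,X_n+F_n\qquad\text{on }\Omega_{n+1}.
\]
Here $H_n$ is defined on a product of balls containing the values of $(X_n,Y_n)$, and $\|H_n-L_n\|\le\eps$ there. Assume
\[
\sup|X_n|\le KA_n,\qquad \|F_n\|_{q,n}\le KA_n,\qquad \|X_0^-\|_{q,0}\le K .
\]
If $q>1$, assume also that $\|Y_n\|_{q,n}\le K$ and $\|H_n\|_{C^{q-1}}\le K$. Then $\|X_n\|_{q,n}\le CA_n$, where $C$ depends only on $K,q,\eta,\mu$ and the dimensions.
\end{lemma}

\begin{proof}
For $0\ne\tau\in\Omega_0$, let $N=N(\tau)$ be the largest index with $\tau\in\Omega_N$. Then
\begin{equation}\label{eq:stop}
e^{-\mu}\le S_N|\tau|\le1 .
\end{equation}
We prove $\|X_n\|_{q',n}\le CA_n$ successively for the elements $q'$ of $J(q)$, in increasing order.

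The first is $q'=\min\{q,1\}$. Fix $\tau$, and apply Lemma \ref{lem:linear}(i) with the matrices $H_n(X_n(\tau),Y_n(\tau))$ and the weights $\omega_n=A_nS_n^{q'}$. We have $|F_n(\tau)|\le C|\tau|^{q'}\omega_n$ and $|X_0^-(\tau)|\le C|\tau|^{q'}$. By \eqref{eq:stop}, we also have $|X_N(\tau)|\le KA_N\le C|\tau|^{q'}\omega_N$. Hence $|X_n(\tau)|\le CA_n(S_n|\tau|)^{q'}$ for all $n\le N$, as required.

Now let $q'>1$, and suppose the bound is known for $j=\lceil q'\rceil-1$. Rewrite the equation as
\[
X_{n+1}=H_n(0,0)X_n+\tilde F_n,\qquad \tilde F_n=F_n+\big(H_n(X_n,Y_n)-H_n(0,0)\big)X_n .
\]
Since $\max\{q'-1,1\}\le j$ and $A_n\le1$, Claim \ref{claim:calc}(a),(c) gives $\|H_n(X_n,Y_n)-H_n(0,0)\|_{q'-1,n}\le C$. By Claim \ref{claim:calc}(b), $\|\tilde F_n\|_{q',n}\le CA_n$.

For each integer $1\le i<q'$, apply Lemma \ref{lem:linear}(ii) with the matrices $H_n(0,0)$ and the weights $A_nS_n^i$, taking as data the terms of degree $i$ in the expansions of $X_0^-$ and $\tilde F_n$. By linearity, the solution consists of homogeneous polynomials $P_n^i$ of degree $i$, and
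\[
|P^i_n(\tau)|\le CA_n(S_n|\tau|)^i .
\]
The differences $E_n=X_n-\sum_iP_n^i$ solve the linear equation with matrices $H_n(0,0)$ and with a forcing term of size at most $CA_n(S_n|\tau|)^{q'}$. Moreover $|E_0^-(\tau)|\le C|\tau|^{q'}$, and by \eqref{eq:stop},
\[
|E_N(\tau)|\le CA_N\le CA_N(S_N|\tau|)^{q'}.
\]
Lemma \ref{lem:linear}(i), with the weights $A_nS_n^{q'}$, now gives $|E_n(\tau)|\le CA_n(S_n|\tau|)^{q'}$ for $n\le N$. This completes the induction.
\end{proof}

\subsection{Step 1: Orbits near a reference orbit}
Write $\hat\gamma^+=\max\{\hat\gamma,0\}$ and $\hat\gamma^-=\min\{\hat\gamma,0\}$. For a small $\eta>0$ with $\kappa+\eta\le0$, define
\[
b=\hat\gamma^++\eta,\qquad \chi=\max\big\{\kappa+\eta,\ \rho(\sigma)(\kappa+\eta)+\sigma\hat\gamma^-\big\}\le0 .
\]
Condition \eqref{eq:bunch} implies $\kappa+\sigma\hat\gamma^+\prec\gamma$. Indeed, where $\hat\gamma\le0$ this is $\kappa\prec\gamma$, and elsewhere it follows from $\kappa\le\rho(\sigma)\kappa$. So, when proving Theorem \ref{thm:special}, we may choose $\eta$ with
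\begin{equation}\label{eq:margin}
\chi+\sigma b\le\gamma-\eta .
\end{equation}
Similarly, $\hat\gamma^-+\sigma\hat\gamma^+=\max\{\hat\gamma,\sigma\hat\gamma\}$ for $\sigma>1$. So, when proving Proposition \ref{prop:leaves}, we may instead choose $\eta$ with
\begin{equation}\label{eq:margin2}
\hat\gamma^-+\sigma b\le\hat\kappa-\eta .
\end{equation}
Let $\mu>\eta$ bound $b$ and the absolute values of the four rates. Let $\eps$ be given by \eqref{eq:eps}, and let $\delta_1$ be the corresponding radius from Section \ref{sec:statement}. The radius $\delta\ll\delta_1$ is chosen below.

After shifting the index, we may assume that the given adapted chart $\Phi$ is at time $0$. Fix $t_0\in\R^{cs}$ and $v_0\in\R^s$ with $|t_0|,|v_0|<\delta$. Put
\[
\zeta=(t_0,\psi(t_0)),\qquad x_0=\Phi(\zeta),\qquad x_{n+1}=f_n(x_n).
\]
At time $0$ we use the translated chart $\Phi_0=\Phi(\zeta+\cdot)$. For $n\ge1$ we use an adapted chart $\Phi_n$ at $(n,x_n)$, with frame $I_n$. By (H1), there is an adapted frame $I_0$ at $(0,x_0)$ whose distance from $D\Phi_0(0)$ tends to $0$ uniformly as $\delta\to0$. Put
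\[
g_n=\Phi_{n+1}^{-1}\circ f_n\circ\Phi_n,\qquad L_n=I_{n+1}^{-1}\circ D_{x_n}f_n\circ I_n .
\]
The maps $g_n$ fix $0$ and are uniformly $C^r$, and the $L_n$ are block diagonal. Choose $\delta$, independently of the base point, so small that $B(8\delta)$ and $g_n(B(8\delta))$ lie in $B(\delta_1/4)$ and
\begin{equation}\label{eq:close}
\|Dg_n-L_n\|\le\eps\qquad\text{on }B(8\delta).
\end{equation}
If the leaves are assumed uniformly $C^\sigma$, we also take $8\delta$ smaller than the radius in that assumption.

A subscript $n$ on $\kappa,\gamma,\hat\gamma,\hat\kappa,b,\chi$ will denote the value at $(n,x_n)$. The numbers $b_n$ define $S_n$ and $\Omega_n$, with parameter $\tau=(t,v)\in\R^{cs}\times\R^s$ and the maximum norm. Put
\[
Z_n=\exp\sum_{i<n}\hat\gamma^-_i,\qquad U_n=\exp\sum_{i<n}(\kappa_i+\eta).
\]
Both are at most $1$. Define
\[
z_0(\tau)=\big(t_0+\delta t,\ \psi(t_0+\delta t)\big)-\zeta,\qquad w_0(\tau)=\phi(t_0+\delta t,\ v_0+\delta v)-\zeta,
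\]
and $z_{n+1}=g_n(z_n)$, $w_{n+1}=g_n(w_n)$.

\begin{claim}\label{claim:orbits}
For $\tau\in\Omega_n$, the point $z_n(\tau)$ lies on the center-stable plaque through $0$, the point $w_n(\tau)$ lies on the stable plaque through $z_n(\tau)$, and
\[
|z_n(\tau)|\le\delta Z_nS_n|\tau|,\qquad |w_n(\tau)-z_n(\tau)|\le2\delta U_n .
\]
\end{claim}

\begin{proof}
This holds for $n=0$. Suppose it holds for $n$. Then $0$ is joined to $z_n$, and $z_n$ to $w_n$, by paths that lie in the respective plaques and in $B(8\delta)$. The images of these paths stay in the next chart, so the assertions about plaques hold for $n+1$. A chord $d$ of a center-stable plaque satisfies $|d|=|d^{cs}|$, and a chord of a stable plaque satisfies $|d|=|d^s|$. Hence \eqref{eq:close} gives
\[
|z_{n+1}|\le(e^{\hat\gamma_n}+\eps)|z_n|,\qquad |w_{n+1}-z_{n+1}|\le(e^{\kappa_n}+\eps)|w_n-z_n| .
\]
It remains to use $e^a+\eps\le e^{a+\eta}$ and $\hat\gamma_n+\eta=\hat\gamma_n^-+b_n$.
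\end{proof}

\subsection{Step 2: Regularity of the center-stable leaves}
\begin{proof}[Proof of Proposition \ref{prop:leaves}]
We have $z_{n+1}=H_n(z_n)z_n$, where $H_n(z)=\int_0^1Dg_n(\theta z)\,d\theta$. Apply Lemma \ref{lem:boot} with
\[
q=\sigma,\quad V^-=\R^{cs},\quad V^+=\R^u,\quad a_n=\hat\gamma_n,\quad\hat a_n=\hat\kappa_n,\quad A_n=Z_n,
\]
and with $X_n=z_n$, $Y_n=0$, $F_n=0$. The weights are admissible because, by \eqref{eq:margin2},
\[
\hat\gamma_n+\eta=\hat\gamma_n^-+b_n\le\hat\gamma^-_n+\sigma b_n\le\hat\kappa_n-\eta .
\]
Also $X_0^-=\delta t$, and $|z_n|\le\delta Z_n$ by Claim \ref{claim:orbits}. We obtain $\|z_0\|_{\sigma,0}\le C$. This is a Taylor expansion of $\psi$ of order $\sigma$ at $t_0$, with uniform constants. Claim \ref{claim:converse} finishes the proof.
\end{proof}

\subsection{Step 3: Expansion of the orbits inside a leaf}
From now on we assume the hypotheses of Theorem \ref{thm:special}.

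\begin{lemma}\label{lem:z}
We have $\|z_n\|_{\max\{\sigma,1\},n}\le CZ_n$.
\end{lemma}

\begin{proof}
For $\sigma\le1$ this is contained in Claim \ref{claim:orbits}. Let $\sigma>1$, and write $z_n=(t_n,\psi_n(t_n))$, where the graph of $\psi_n$ is the center-stable plaque through $0$ at time $n$. Then $t_{n+1}=k_n(t_n)$, where $k_n(t)$ is the $\R^{cs}$-component of $g_n(t,\psi_n(t))$. The maps $k_n$ fix $0$ and are uniformly $C^\sigma$. Since $L_n$ is block diagonal and $\|D\psi_n\|\le1$, \eqref{eq:close} gives $\|Dk_n-L_n|_{\R^{cs}}\|\le\eps$.

Apply Lemma \ref{lem:boot} as in Step 2, but with $V^+=0$, $X_n=t_n$ and $H_n(t)=\int_0^1Dk_n(\theta t)\,d\theta$. Only the lower admissibility inequality is needed, so \eqref{eq:margin2} is not used. We get $\|t_n\|_{\sigma,n}\le CZ_n$. As $Z_n\le1$ and $\sigma>1$, Claim \ref{claim:calc}(c) gives the same bound for $\psi_n(t_n)$.
\end{proof}

\subsection{Step 4: Expansion of the stable displacement}
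Put $y_n=w_n(0)$ and
\[
X_n=w_n-z_n-y_n,\qquad A_n=\exp\sum_{i<n}\chi_i .
\]
Then $X_n(0)=0$, the $\R^s$-component of $X_0$ is $\delta v$, and $U_n\le A_n\le1$. By Claim \ref{claim:orbits},
\[
|y_n|\le2\delta U_n,\qquad |X_n|\le4\delta U_n\le4\delta A_n .
\]
Since $X_{n+1}=g_n(y_n+z_n+X_n)-g_n(z_n)-g_n(y_n)$, we have
\begin{equation}\label{eq:disp}
X_{n+1}=H_n(X_n,z_n)X_n+F_n,
\end{equation}
where
\[
H_n(X,Y)=\int_0^1Dg_n(y_n+Y+\theta X)\,d\theta,\qquad F_n=\Gamma_n(z_n)-\Gamma_n(0),
\]
and $\Gamma_n(z)=g_n(y_n+z)-g_n(z)$. On $\{|X|\le4\delta,\ |Y|\le\delta\}$ the maps $H_n$ are uniformly $C^{r-1}$, and $\|H_n-L_n\|\le\eps$.

\begin{lemma}\label{lem:forcing}
We have $\|F_n\|_{\sigma,n}\le CA_n$.
\end{lemma}

\begin{proof}
Lemmas \ref{lem:diff} and \ref{lem:z}, together with Claim \ref{claim:calc}(c), give
\[
\|F_n\|_{\sigma,n}\le C\sum_{j\in J(\sigma)}U_n^{\rho(j)}Z_n^{\,j}.
\]
Since $\rho$ is concave and $\kappa_i+\eta\le0$, the function $j\mapsto\rho(j)(\kappa_i+\eta)+j\hat\gamma_i^-$ is convex. Its maximum on $[0,\sigma]$ is therefore attained at an endpoint, and equals $\chi_i$. Summing over $i<n$ shows that $U_n^{\rho(j)}Z_n^{\,j}\le A_n$ for each $j\in J(\sigma)$.
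\end{proof}

Now apply Lemma \ref{lem:boot} to \eqref{eq:disp}, with
\[
q=\sigma,\quad V^-=\R^s,\quad V^+=\R^c\oplus\R^u,\quad a_n=\kappa_n,\quad \hat a_n=\gamma_n,\quad Y_n=z_n .
\]
The weights $A_nS_n^j$ are admissible for $0\le j\le\sigma$, because \eqref{eq:margin} gives
\[
\kappa_n+\eta\le\chi_n+jb_n\le\gamma_n-\eta .
\]
The remaining hypotheses were verified above and in Lemmas \ref{lem:z} and \ref{lem:forcing}. We conclude that $\|X_0\|_{\sigma,0}\le C$. Since
\[
\phi(t_0+\delta t,\ v_0+\delta v)=\phi(t_0,v_0)+z_0(\tau)+X_0(\tau),
\]
the map $\phi$ has a Taylor expansion of order $\sigma$ at $(t_0,v_0)$, with constants independent of $(t_0,v_0)$ and of the chart. Claim \ref{claim:converse} completes the proof of Theorem \ref{thm:special}. \qed

\section{Optimality of the bunching condition}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:sharp}}
Put $\nu=e^\kappa$, $\lambda=e^\gamma$ and $\Lambda=e^{\hat\gamma}$. Choose $\vartheta,\vartheta_*\in C_c^\infty(\R)$ such that $\vartheta$ is supported in $[\nu^{1/3},\nu^{-1/3}]$, $\vartheta(1)=1$, and $\vartheta_*(x)=x$ for $|x|\le1$. Define
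\[
\varphi(x,y)=\vartheta_*(x)\cos y+\sum_{n\ge0}\nu^{nr}\,\vartheta(\nu^{-n}x)\cos(\nu^{-n}y).
\]
The terms of the series have disjoint supports and uniformly bounded $C^r$ norms. The series also converges in $C^m$ for each integer $m<r$. Hence $\|\varphi\|_{C^r}<\infty$. For small $\varepsilon>0$ let
\[
f(x,y,z)=\big(\nu x,\ \Lambda y,\ \lambda z+\varepsilon\varphi(x,y)\big).
\]
The bundle $E^c=\{0\}\times\R^2$ is invariant, and the rates on it are within $O(\varepsilon)$ of $\gamma$ and $\hat\gamma$.

Since $\varphi(0,y)=0$ and $\nu<\lambda$, the series
\[
Q(x,y)=\sum_{n\ge0}\lambda^{-n-1}\varphi(\nu^nx,\Lambda^ny)
\]
converges, and $\partial_xQ$ is bounded and uniformly continuous. It satisfies $\lambda Q(x,y)=\varphi(x,y)+Q(\nu x,\Lambda y)$. So the curves $x\mapsto(x,y,z-\varepsilon Q(x,y))$ form an invariant foliation $W^s$, contracted at a rate within $O(\varepsilon)$ of $\kappa$. Thus (H1)--(H3) hold, with the single center-stable leaf $\R^3$.

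The holonomy from $\{x=0\}$ to $\{x=1\}$ is $(y,z)\mapsto(y,z-\varepsilon Q(1,y))$, where
\begin{equation}\label{eq:weier}
\lambda\,Q(1,y)=\sum_{n\ge0}\Big(\frac\nu\lambda\Big)^n\cos(\Lambda^ny)+\sum_{n\ge0}\Big(\frac{\nu^r}\lambda\Big)^n\cos\Big(\Big(\frac\Lambda\nu\Big)^ny\Big).
\end{equation}
Its regularity does not depend on $\varepsilon$. If $\rho(\sigma)\kappa+\sigma\hat\gamma<\gamma$, then Theorem \ref{thm:main} applies for small $\varepsilon$, so the holonomy is $C^\sigma$.

Conversely, suppose that $Q(1,\cdot)$ is $C^\sigma$ near $0$. Fix an integer $l$ with $2l>\sigma$. The central difference of \eqref{eq:weier} at $0$, of order $2l$ and step $d$, is then $O(d^\sigma)$. The corresponding difference of $\cos(Ky)$ equals $(-4)^l\sin^{2l}(Kd/2)$, so all terms contribute with the same sign. Taking $d=\pi/K$, we see that a term $c\cos(Ky)$ of \eqref{eq:weier} with $K$ large must satisfy $c\le CK^{-\sigma}$.

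Applied to the second series, this gives $(r-\sigma)\kappa+\sigma\hat\gamma\le\gamma$. If $\Lambda>1$, the first series gives $\kappa+\sigma\hat\gamma\le\gamma$. If $\Lambda\le1$, that inequality holds anyway. Together the two inequalities say that $\rho(\sigma)\kappa+\sigma\hat\gamma\le\gamma$. \qed

\medskip
When $r$ is an integer, dividing the $n$th term of the series in $\varphi$ by $n+1$ gives an example that is $C^r$ in the classical sense. The proof is unchanged.

\begin{remark}\label{rem:hardy}
Let $r=1+\beta\le2$ and $\beta\kappa+\hat\gamma=\gamma$, and omit the term $\vartheta_*(x)\cos y$ from $\varphi$. Only the second series in \eqref{eq:weier} remains. It has the form $\sum a^n\cos(b^ny)$ with $0<a<1$ and $ab=1$, and Hardy \cite{Ha} proved that such a function has no finite derivative at any point. So, at the borderline of $\beta$-bunching, the holonomy can fail to be Lipschitz on every open set.
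\end{remark}

\subsection{Volume-preserving examples}
Let $P_1,P_2\in\mathrm{SL}(2,\Z)$ be symmetric, with eigenvalues $\nu^{\pm1}$ and $\Lambda^{\pm1}$ respectively, where $0<\nu<\lambda:=\Lambda^{-1}<1$. Let $e^s$ and $e^u$ be eigenvectors of $P_2$ for $\lambda$ and $\Lambda$, normalized so that the first coordinate of $e^u$ is $1/(2\pi)$. Let $p_0\ne0$ be a point near $0$ on the stable line of $P_1$.

Choose $\vartheta_*\in C^\infty(\T^2)$ with $\vartheta_*(xp_0)=x$ for $|x|\le1$. Let $\vartheta_n$ be a rescaled bump function that equals $1$ at $\nu^np_0$ and is supported in the disc of radius $c\nu^n$ about that point. Here $c$ is so small that the discs are disjoint and miss $0$. With $k_n=\lceil\nu^{-n}\rceil$, define
\begin{gather*}
\varphi(p,q)=\vartheta_*(p)\cos(2\pi q_1)+\sum_{n\ge0}\nu^{nr}\vartheta_n(p)\cos(2\pi k_nq_1),\\
f(p,q,w)=\big(P_1p,\ P_2q,\ P_2w+\varepsilon\varphi(p,q)e^s\big).
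\end{gather*}
For small $\varepsilon$, this is a volume-preserving partially hyperbolic $C^r$ diffeomorphism of $\T^2\times\T^2\times\T^2$. Its center leaves are $\{p\}\times\T^4$, its center-stable leaves are linear, and its rates are within $O(\varepsilon)$ of $\nu,\lambda,\Lambda$.

As before, the stable holonomy from $\{p=0\}$ to $\{p=p_0\}$ is
\[
(q,w)\mapsto\Big(q,\ w-\varepsilon\sum_{n\ge0}\lambda^{-n-1}\varphi(\nu^np_0,P_2^nq)\,e^s\Big).
\]
On the line $q=ye^u$, the sum is the function $Q(1,y)$ of \eqref{eq:weier}, with the frequencies $(\Lambda/\nu)^n$ replaced by the comparable frequencies $k_n\Lambda^n$. The same argument shows that this holonomy is not $C^\sigma$ if $\nu^{\rho(\sigma)}\Lambda^\sigma>\lambda$.

\section{Partially hyperbolic diffeomorphisms}\label{sec:ph}

Let $f$ be a $C^r$ partially hyperbolic diffeomorphism of a closed manifold. Define the continuous functions
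\[
\nu=\|Df|_{E^s}\|,\quad\lambda=m(Df|_{E^c}),\quad\Lambda=\|Df|_{E^c}\|,\quad\hat\nu=m(Df|_{E^u}),
\]
so that $\nu<\lambda\le\Lambda<\hat\nu$ and $\nu<1<\hat\nu$. Assume that $f$ is dynamically coherent. Then there are invariant foliations $W^{cs}$ and $W^{cu}$, subfoliated by $W^s$ and $W^u$, and they intersect in the center foliation.

\begin{theorem}\label{thm:ph}
Let $0<\sigma\le r$, and suppose that at every point
\[
\nu^{\min\{1,r-\sigma\}}\Lambda^\sigma<\lambda,\qquad \Lambda^\sigma<\hat\nu,\qquad \nu<\lambda^\sigma .
\]
Then the local stable holonomies between center leaves are uniformly $C^\sigma$. In particular, if $f$ is $C^{1+\beta}$ with $0<\beta\le1$ and $\nu^\beta\Lambda<\lambda$, then they are uniformly $C^{1+\alpha}$ for some $\alpha>0$.
\end{theorem}

\begin{proof}
The constant sequence $f_n=f$ satisfies (H1)--(H3), and by compactness the strict inequalities are uniform. If $\sigma>1$, Proposition \ref{prop:leaves} applied to $f$ and to $f^{-1}$ shows that the leaves of $W^{cs}$ and $W^{cu}$ are uniformly $C^\sigma$. Hence so are the center leaves. For every $\sigma$, center discs of a fixed small radius therefore form a uniform family of $C^\sigma$ transversals, and Theorem \ref{thm:main} applies. Under the last hypothesis, the three inequalities hold at $\sigma=1$, and hence for some $\sigma>1$.
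\end{proof}

Since $f$ and its iterates have the same foliations, it is enough that the inequalities hold for an iterate.

\begin{remark}
If we regard $E^c\oplus E^u$ as the center bundle, Theorem \ref{thm:main} describes the full stable holonomy between smooth transversals, and no coherence is needed. For example, for an area-preserving $C^r$ Anosov diffeomorphism of a surface, the product of the stable and unstable derivatives of $f^N$ is bounded independently of $N$. Condition \eqref{eq:bunch} then holds for a large iterate whenever $\sigma-1<\rho(\sigma)$. So the stable holonomies are $C^\sigma$ for every $\sigma<\min\{2,(r+1)/2\}$.
\end{remark}

\section{Holonomies in Lyapunov charts}\label{sec:pesin}

In Lyapunov charts, the rates on an Oseledets subspace are as close as we wish to its Lyapunov exponent. In that situation almost no regularity is lost.

\begin{corollary}\label{cor:pesin}
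Fix $c\le0$ and $d>0$. Suppose that
\[
\kappa\le c-d,\qquad c-\varepsilon\le\gamma\le\hat\gamma\le c+\varepsilon,\qquad \hat\kappa\ge c+d .
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $c=0$, $\sigma<r$, and $\varepsilon$ is small in terms of $r,\sigma,d$, then the conclusion of Theorem \ref{thm:main} holds for $\sigma$.
\item If $c<0$ and $\varepsilon$ is small in terms of $r,c$, then it holds for $\sigma=r$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), $\rho(\sigma)\kappa+\sigma\hat\gamma-\gamma\le-\rho(\sigma)d+(\sigma+1)\varepsilon<0$ and $\sigma\hat\gamma\le\sigma\varepsilon<d$. In case (ii), $\rho(r)=0$ and $r\hat\gamma-\gamma\le(r-1)c+(r+1)\varepsilon<0$. Also $\hat\gamma\le0$, so $r\hat\gamma\le\hat\gamma\prec\hat\kappa$. Apply Proposition \ref{prop:leaves} and Theorem \ref{thm:main}.
\end{proof}

This applies, after reversing time, to the globalized maps constructed in \cite[Section 5]{Br} from a $C^{1+\beta}$ diffeomorphism and an ergodic measure. For $E^c$ one takes a single Oseledets subspace. Given any $\alpha<\beta$, the charts can be chosen so that the unstable holonomies inside the center-unstable manifolds of the globalized dynamics are uniformly $C^{1+\alpha}$. The holonomies of each fast unstable foliation inside the next larger unstable foliation are uniformly $C^{1+\beta}$, that is, as smooth as the diffeomorphism itself.

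\end{document}
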